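\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathcal U}
\newcommand{\D}{\mathcal D}
\newcommand{\ep}{\varepsilon}
\newcommand{\pl}{\partial}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\BUC}{BUC}

\begin{document}

\title[Large time asymptotics with a curvature term]
{Large time convergence for eikonal equations with a curvature term in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in two space dimensions every periodic solution of
$u_t=|Du|(\Div(Du/|Du|)+1)+f(x)$, with an arbitrary Lipschitz periodic source $f$,
converges after subtraction of a term $ct$ to a solution of the ergodic problem.
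Variable driving forces are allowed. We deduce large time convergence for the birth and
spread problem in the whole plane, without any symmetry of the source or of the data.
The main step is a Liouville theorem, proved by showing that a time-dependent entire
solution would touch one of its time translates along closed convex curves.
\end{abstract}
\maketitle

\section{Introduction}

This article concerns the large time convergence of solutions of Hamilton-Jacobi
equations that contain a mean curvature term. We prove convergence in two space dimensions
for the eikonal Hamiltonian with an arbitrary Lipschitz source.

For first-order equations, the convergence of $u(\cdot,t)-ct$ to a stationary solution was
established by Namah and Roquejoffre \cite{NR} for Hamiltonians such as $a(x)|p|+f(x)$, and by
Fathi \cite{F} for strictly convex ones. Barles and Souganidis \cite{BS} found a PDE proof,
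based on asymptotic monotonicity in time, which Barles, Ishii and Mitake \cite{BIM}
simplified and extended so as to cover both situations. In some cases the optimal rate is now known
\cite{CZ}. Uniformly parabolic equations can be treated by the strong maximum
principle \cite{BS2}. Degenerate diffusions that do not depend on the gradient
were treated in \cite{CGMT,LN}.

The mean curvature operator is degenerate, depends on the gradient and is
singular where the gradient vanishes, and none of these methods applies to it. The basic example is
the Cauchy problem
\[
\left\{\begin{aligned}
&u_t=|Du|\Big(\Div\frac{Du}{|Du|}+a(x)\Big)+f(x)&&\text{ in }\R^2\times(0,\infty),\\
&u(\cdot,0)=u_0&&\text{ in }\R^2.
\end{aligned}\right.\tag{CP}
\]
Up to the change of $u$ into $-u$, this is the model equation of \cite{NR} with a curvature term added.
For $a\equiv1$ it is the \emph{birth and spread} equation of crystal growth: $u$ is the height of a
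crystal surface, $f$ is the nucleation rate, and the steps move with normal velocity equal to one
minus their curvature.

When $f=0$, problem (CP) has a Lyapunov functional, and convergence results are available; see
\cite{GOS,JKMT} for Neumann problems. For nonconstant $f$ no such functional is known. This case was taken up by Giga, Mitake
and Tran \cite{GMT1}, with $a\equiv 1$ and a compactly supported $f\ge0$. The asymptotic speed
$c=\lim_{t\to\infty}u(x,t)/t$ exists in general \cite{GMOT}. For radial $f$ it equals
$\max_{|x|\ge1}f$ rather than $\max f$, so the set of equilibria on which the argument of
\cite{NR} rests is lost. The convergence of $u-ct$ was obtained in \cite{GMT2} under additional
hypotheses, chiefly radial symmetry, which reduces (CP) to a first-order equation on a half-line.
To our knowledge, the question has remained open for general sources, in the
periodic setting as well as in the plane.

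We begin with the periodic setting. Let $\T^2=\R^2/N\Z^2$, where the period $N>0$ is arbitrary.
Our hypotheses are the following.
\begin{itemize}
\item[(A1)] $a,f\in\Lip(\T^2)$ and $a_0:=\min a>0$.
\item[(A2)] The function $1/a$ has a Lipschitz constant $\lambda<1$.
\end{itemize}
Condition (A2) says that $\operatorname{ess\,inf}(a^2-|Da|)>0$. This is the coercivity condition of Lions and
Souganidis \cite{LS}, and it holds for every positive constant $a$.

Functions and sets on $\T^2$ are identified with periodic ones on $\R^2$. We write $B_R$ for the open disc of
radius $R$ about the origin, and $\BUC$ for bounded uniformly continuous functions. For $p\ne0$ we put
\[
F(x,p,X)=\tr X-\frac{Xp\cdot p}{|p|^2}+a(x)|p|,
\]
and we abbreviate $F(x,D_xu,D^2_xu)$ to $F[u]$. Solutions, subsolutions and supersolutions are understood in the viscosity sense, with the
semicontinuous envelopes of $F$ at $p=0$.

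We use two classical facts, for which we refer to \cite{CGG,ES,GGIS,G}.

\begin{thm}\label{thm:comp}
Let $a$ and $f$ be bounded Lipschitz functions on $\R^2$. For $u_0\in\BUC(\R^2)$, problem
\emph{(CP)} has a unique solution which belongs to $\BUC(\R^2\times[0,T])$ for every $T$. The comparison
principle holds in this class, and hence the distance in the sup-norm between two solutions is nonincreasing in time.

If $O$ is an open subset of $\T^2$ or a bounded open subset of $\R^2$, and
$u,v\in C(\overline O\times[t_1,t_2])$ are a subsolution and a supersolution of $u_t=F[u]+f$,
then $u-v$ attains its maximum on the parabolic boundary of $O\times(t_1,t_2)$.
\end{thm}

\begin{thm}\label{thm:inv}
Let $m_1,m_2$ be continuous functions of $x$, and let $v(x,z,t)$ be a continuous subsolution
(resp., supersolution) of the geometric equation
\begin{equation}\label{geom}
m_1(x)v_t+m_2(x)v_z=F[v].
\end{equation}
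Then so is $\Theta(v)$ for every continuous nondecreasing $\Theta$, and so is the indicator function
of $\{v\ge0\}$ (resp., of $\{v>0\}$).
\end{thm}

Our first result is the following.

\begin{thm}\label{thm:main}
Assume \emph{(A1)} and \emph{(A2)}. There is a constant $c$ such that, for every $u_0\in C(\T^2)$, the solution $u$
of \emph{(CP)} satisfies
\[
u(\cdot,t)-ct\to u_\infty\quad\text{ uniformly as }t\to\infty,
\]
where $u_\infty\in C(\T^2)$ is a solution of
\[
F[u_\infty]+f(x)=c\quad\text{ in }\R^2.\tag{EP}
\]
\end{thm}

The second deals with the problem of \cite{GMT1,GMOT,GMT2}.

\begin{thm}\label{thm:plane}
Let $a\equiv1$, and let $f\ge0$ be a Lipschitz function on $\R^2$ with compact support. There is a constant
$c\ge0$ with the following property. Let $u_0\in\BUC(\R^2)$, and assume either that $c>0$ or that $u_0$ has a limit
at infinity. Then $u(\cdot,t)-ct$ converges locally uniformly in $\R^2$, as $t\to\infty$, to a solution of \emph{(EP)}.
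\end{thm}

Both are consequences of a Liouville theorem, which does not need (A2).

\begin{thm}\label{thm:liouville}
Let $a,g\in\Lip(\T^2)$ with $a>0$. Every solution $u\in\BUC(\T^2\times\R)$ of
\begin{equation}\label{entire}
u_t=F[u]+g(x)\quad\text{ in }\R^2\times\R
\end{equation}
is independent of $t$.
\end{thm}

As in \cite{BS,BIM}, we prove monotonicity in time by maximizing a quantity of the form
$u(x,t)-u(x,t+s)-\eta s$. In \cite{BIM}, a convex combination with a stationary subsolution then gives a contradiction.
That step is incompatible with the curvature term, and we replace it by a
description of the set on which the maximum is attained. The argument uses the dimension two in an
essential way, and we do not settle the problem in higher dimensions.

Section 2 contains the proofs of Theorems \ref{thm:main} and \ref{thm:liouville}, including a formal computation
that explains the method. Section 3 comments on the assumptions. In Section 4 we prove Theorem \ref{thm:plane}.

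\section{Proof of Theorems \ref{thm:main} and \ref{thm:liouville}}

We first reduce Theorem \ref{thm:main} to Theorem \ref{thm:liouville}. The next estimate is a variant of
those in \cite{LS,GMOT}.

\begin{lem}\label{lem:lip}
Assume \emph{(A1)} and \emph{(A2)}. If $u_0\in C^2(\T^2)$, then $u\in\Lip(\T^2\times[0,\infty))$.
\end{lem}

\begin{proof}
Comparison with $u_0\pm C_0t$, and then with time translates of $u$, gives $|u_t|\le C_0$ for some $C_0$.
Let $L>\Lip(u_0)$, and suppose that for some $\ep,T>0$ the function
\[
u(x,t)-u(x',t)-L|x-x'|-\frac{\ep}{T-t}
\]
has a positive maximum over $\R^2\times\R^2\times[0,T)$. At a maximum point we have $t>0$ and $d:=|x-x'|>0$.
Let $e$ be a unit vector orthogonal to $x-x'$, and put $p=L(x-x')/d$ and $d'=(1+\lambda)d/2<d$.
By \cite[Theorem 8.3]{CIL} there are a limiting superjet $(\tau_1,p,X)$ of $u$ at $(x,t)$ and a limiting
subjet $(\tau_2,p,Y)$ at $(x',t)$ such that $\tau_1>\tau_2$, $|\tau_i|\le C_0$ and
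\[
Xe\cdot e-\mu^2\,Ye\cdot e\le L(\mu-1)^2/d'\quad\text{ for all }\mu\in\R.
\]
Put $k_1=a(x)+(f(x)-\tau_1)/L$ and $k_2=a(x')+(f(x')-\tau_2)/L$. These numbers are positive if $L$ is large.
The equation gives $Xe\cdot e\ge-Lk_1$ and $Ye\cdot e\le-Lk_2$. Choosing $\mu=1+d'k_1$, we obtain
$\mu k_2\le k_1$, and therefore
\[
\frac{1+\lambda}2\,k_1k_2\le\frac{k_1-k_2}{d}\le\lambda\,a(x)a(x')+\frac{\Lip(f)}L.
\]
Since $k_1k_2=a(x)a(x')+O(1/L)$, this is impossible when $L$ exceeds a constant independent of $\ep$ and $T$.
\end{proof}

\begin{lem}
Theorem \ref{thm:liouville} implies Theorem \ref{thm:main}.
\end{lem}

\begin{proof}
Let $u^0$ be the solution with zero initial data. By comparison, $\max u^0(\cdot,t)$ is subadditive in $t$ and
$\min u^0(\cdot,t)$ is superadditive. By Lemma \ref{lem:lip} their difference is bounded. Hence there is a $c$
with $\min u^0(\cdot,t)\le ct\le\max u^0(\cdot,t)$ for all $t$, and $u-ct$ is bounded for every $u_0$.

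Let $u_0\in C^2(\T^2)$. Along some sequence $t_j\to\infty$, the functions $u(x,t+t_j)-c(t+t_j)$ converge locally uniformly to a bounded
Lipschitz solution of \eqref{entire} with $g=f-c$. By Theorem \ref{thm:liouville} the limit is a solution $u_\infty$ of (EP).
As $\|u(\cdot,t)-ct-u_\infty\|_\infty$ is nonincreasing, it tends to zero. The case of continuous $u_0$ follows by
approximation and Theorem \ref{thm:comp}.
\end{proof}

The rest of this section is devoted to Theorem \ref{thm:liouville}.

\subsection{The contact set}
It is enough to show that $u$ is nondecreasing in $t$. Indeed, $u(\cdot,t)$ then converges uniformly, as $t\to-\infty$, to a
stationary solution $v$. Since $\|u(\cdot,t)-v\|_\infty$ is nonincreasing, it vanishes identically.

We suppose from now on that $u$ is not nondecreasing in $t$. Let $\U$ be the closure of the set of time translates of $u$
under locally uniform convergence. It is a compact set of uniformly bounded solutions of \eqref{entire}, and it is invariant under time translations.
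For $\eta>0$ put
\[
M(\eta)=\max\{w(x,0)-w(x,\tau)-\eta\tau\,:\,w\in\U,\ x\in\T^2,\ \tau\ge0\}.
\]
This is a convex function of $\eta$, positive for small $\eta$. We fix a point $\eta$ at which it is positive and differentiable,
and write $M=M(\eta)$. Every maximizer then has $\tau=s$, where $s:=-M'(\eta)>0$.

Put $q=g+\eta$. With $w\in\U$ we associate the function $U=w+\eta t$, which solves $U_t=F[U]+q$. By the choice of $\eta$,
\begin{equation}\label{lag}
U(x,t)-U(x,t')\le M\ \text{ for }t\le t',\quad\text{ with equality only if }t'=t+s.
\end{equation}
We define the closed sets
\[
K_w=\{(x,t)\,:\,U(x,t)-U(x,t+s)=M\},\qquad K_w(t)=\{x\in\R^2\,:\,(x,t)\in K_w\}.
\]
They are nonempty for some $w$ and $t$.

\begin{lem}\label{lem:disjoint}
If $0<t_2-t_1\le s$, then $K_w(t_1)\cap K_w(t_2)=\emptyset$.
\end{lem}

\begin{proof}
At a common point $x$, the two numbers $U(x,t_1)-U(x,t_2+s)$ and $U(x,t_2)-U(x,t_1+s)$ would have sum $2M$.
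By \eqref{lag}, the first is less than $M$ and the second is at most $M$.
\end{proof}

By a \emph{front} we mean a connected component of one of the sets $K_w(t)$ which has more than one point and meets $\{q>0\}$.
The following proposition is the heart of the proof.

\begin{prop}\label{prop:main}
\emph{(i)} Every front $\Gamma$ is a closed convex $C^2$ curve of length at most $2\pi/a_0$, and $q$ is constant on $\Gamma$.
\smallskip

\noindent Denote by $D(\Gamma)$ the open region enclosed by $\Gamma$. Let $(x_0,t_0)\in K_w$ with $q(x_0)>0$.
\smallskip

\emph{(ii)} Every neighborhood of $(x_0,t_0)$ contains a point $(x,t)\in K_w$ such that the component of $x$ in $K_w(t)$ is a front $\Gamma$ with
$x_0\in D(\Gamma)$.

\emph{(iii)} If $(x,t)\in K_w$ is close enough to $(x_0,t_0)$, $t\le t_0$ and $x\ne x_0$, then $x$ lies on a front $\Gamma$ with
$x_0\in\overline{D(\Gamma)}$.
\end{prop}

\subsection{A formal computation}
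This subsection is only motivation. Suppose that $U$ is smooth and $DU\ne0$. On $K_w$ we have $U_t=0$, so the level
curve of $U$ has curvature $a+q/|DU|$. This is larger than $a$ where $q>0$. The function $U(x,t)-U(x,t+s)$ solves a linear equation
which diffuses along level curves. Its maximum therefore spreads along the whole level curve, and
also backward in time along characteristics, on which $dU/dt=q(x)$.

If $q$ took two different values on the curve, a nearby lower level curve would be reached at two different times.
Lemma \ref{lem:disjoint} forbids this. So in $\{q>0\}$ the contact set consists of closed convex curves on which $q$ is constant,
and these expand as time decreases. Going backward in time, one eventually leaves all of them behind and remains in a region where
$dw/dt=g$ is negative and bounded away from zero. This contradicts the boundedness of $w$.

In reality $U$ is merely continuous, and no lower bound on $|DU|$ is available. We get around this by constructing,
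near a contact point, a subsolution and a supersolution of the \emph{stationary} equation $F[v]+q=0$ which touch each other.
Where $q>0$, that equation is a parabolic equation for the level curves, with the level playing the role of time.

\subsection{A strong comparison principle}
In Cartesian coordinates $x=(y,\xi)$, put
\[
G(x,p,X)=\frac{X}{1+p^2}+a(x)\sqrt{1+p^2}\qquad(p,X\in\R).
\]
If $\phi=\phi(y,z,t)$, then $F[\phi-\xi]=G(x,\phi_y,\phi_{yy})$. Testing the indicator functions of Theorem \ref{thm:inv} with
$\phi-\xi$ gives the following rule.
\begin{itemize}
\item[(R)] If $v$ is a subsolution of \eqref{geom} and the restriction of $\xi-\phi$ to $\{v\ge0\}$ has a local maximum at some point, then
\[
m_1\phi_t+m_2\phi_z\le G(x,\phi_y,\phi_{yy})
\]
at that point. If $v$ is a supersolution and the restriction of $\xi-\phi$ to $\{v\le0\}$ has a local minimum, the reverse inequality holds.
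\end{itemize}
By approximation, it suffices here that $\phi,\phi_y,\phi_{yy},\phi_z,\phi_t$ be continuous.

We shall also use two standard facts about the equation
\[
k_z=\alpha(y,k,k_y)k_{yy}+\beta(y,k,k_y)\quad\text{ in a rectangle }Q=(-r,r)\times(z_1,z_2),
\]
where $\alpha>0$ and $\beta$ are locally Lipschitz.
\begin{itemize}
\item[(P1)] If $\alpha,\beta$ are bounded and Lipschitz and $\inf\alpha>0$, then for any continuous data on the parabolic boundary
there is a solution $k\in C^{2,1}(Q)\cap C(\overline Q)$. See \cite{K,L}.
\item[(P2)] Let $k\in C^{2,1}(Q)\cap C(\overline Q)$ be a solution, and let $j$ be a bounded subsolution, upper semicontinuous on $\overline Q$.
If $j<k$ on the parabolic boundary, then $j\le k$ in $Q$. If $j\le k$ in $Q$ with equality at $(y_0,z_0)\in Q$, then $j=k$ in $Q\cap\{z\le z_0\}$.
The symmetric statements hold for supersolutions.
\end{itemize}
Since $k_{yy}$ is locally bounded, (P2) consists of the usual weak and strong maximum principles for $j-k$; see \cite{DL} for the viscosity setting.

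In the next two lemmas, $B$ is an open disc on which $q\ge\sigma>0$, and $\chi\in C(B)$ is a supersolution of
\begin{equation}\label{stat}
-F[v]-q=0\quad\text{ in }B.
\end{equation}
Testing with constants shows that \emph{$\chi$ has no local minimum}. For $\bar x\in B$ and $z<\chi(\bar x)$, let $O_z(\bar x)$ be the component of
$\{\chi>z\}$ containing $\bar x$, and put
\[
O_*(\bar x)=\bigcap_{z<\chi(\bar x)}O_z(\bar x).
\]
We call $\bar x$ \emph{regular} if $O_*(\bar x)\neq\{\bar x\}$.

\begin{lem}\label{lem:convex}
Every component of $\{\chi>z\}$ is convex. If $\bar x$ is regular, then $O_*(\bar x)$ has nonempty interior.
\end{lem}

\begin{proof}
For fixed $z$, the function $\chi-z$ is a supersolution of \eqref{geom} with $m_1=m_2=0$. By (R), if $\xi-\phi(y)$ has a local minimum on
$\{\chi\le z\}$ at some point, then $\phi''\le-a_0$ there.

Suppose that two sides of a closed triangle lie in $\{\chi>z\}$. Choose coordinates in which the third side is horizontal and the opposite vertex lies below it.
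If the triangle met $\{\chi\le z\}$, a lowest common point would be a local minimum point of $\xi$ on $\{\chi\le z\}$, which is impossible.
So the triangle lies in $\{\chi>z\}$. Any two points of a component can be joined in it by a polygonal path, and convexity follows.

If $\bar x$ is regular, the convex set $O_*(\bar x)$ contains a segment, say $[-b,b]\times\{0\}$. Fix $\mu_0\in(0,a_0/2)$ so small that the sets
$E_\mu=\{|y|\le b,\ 0\le\xi\le\mu(b^2-y^2)\}$ lie in $B$ for $\mu\le\mu_0$. Let $z<\chi(\bar x)$. If $E_{\mu_0}$ met $\{\chi\le z\}$, the least $\mu$ for which $E_\mu$
does so would be positive, and the first paragraph would give $2\mu\ge a_0$. Thus $E_{\mu_0}\subset O_z(\bar x)$ for all $z<\chi(\bar x)$.
\end{proof}

\begin{lem}\label{lem:strong}
Let $\psi\in C(B)$ be a subsolution of \eqref{stat} with $\psi\le\chi$. Let $\bar x$ be a regular point with $\psi(\bar x)=\chi(\bar x)$, and normalize this
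value to be $0$. Then there are Cartesian coordinates $(y,\xi)$ centered at $\bar x$, numbers $r,\delta>0$ and $z^*\in[0,\delta]$, and a continuous function $h$ on
$Q=(-r,r)\times(-\delta,\delta)$, strictly decreasing in $z$ and with $h(0,0)=0$, such that for $(y,z)\in Q$:
\begin{itemize}
\item[(a)] $\chi(y,h(y,z))=z$;
\item[(b)] $\psi(y,h(y,z))=z$ if and only if $z\le z^*$;
\item[(c)] for $z\le z^*$, the function $h$ is of class $C^{2,1}$ and solves
\begin{equation}\label{graph}
q(y,h)\,h_z=G\big((y,h),h_y,h_{yy}\big).
\end{equation}
\end{itemize}
\end{lem}

Note that $V=\{(y,h(y,z)):(y,z)\in Q\}$ is then an open neighborhood of $\bar x$. Since $h_z\le0$, the arcs $\xi=h(y,z)$ with $z\le z^*$ are concave and have
curvature at least $a_0$.

\begin{proof}
\emph{Step 1: the level curves of $\chi$ are graphs.}
On $O_*=O_*(\bar x)$ we have $\chi\ge0$. As $\chi$ has no local minimum, $\chi>0$ in the interior of $O_*$, and $\bar x$ is not an interior point.
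Choose the coordinates so that $x_1=(0,-b)$ is an interior point of $O_*$ for some $b>0$. For $|z|$ small, the component $O_z$ of $\{\chi>z\}$ containing $x_1$
contains a fixed disc about $x_1$. For $|y|$ and $|z|$ small, put
\[
h(y,z)=\sup\{\xi\,:\,(y,\xi)\in O_z\}.
\]
This function is bounded, concave in $y$ and nonincreasing in $z$. After shrinking the range of $y$, we therefore have $|h_y|\le\Lambda$ with $\Lambda$ independent of $z$.
It is lower semicontinuous, because the inequality $\chi>z$ on a compact vertical segment persists under small perturbations.

The segment $[x_1,\bar x)$ lies in the interior of $O_*$. Hence $h(0,0)=0$, and $h(0,z)\to0$ as $z\downarrow0$. Also $h(0,z)\to0$ as $z\uparrow0$, since otherwise $\bar x$
would be interior to $O_*$. So $h$ is continuous at $(0,0)$. Choose $r,\delta$ so small that, over $[-2r,2r]\times[-2\delta,2\delta]$, the points $(y,h(y,z))$
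lie in $B$ and above the line $\xi=-b$. Then (a) holds on this rectangle, and consequently $h$ is strictly decreasing in $z$.

The function $\chi(x)-z$ is a supersolution of $qv_z=F[v]$. By (R), $h$ is a supersolution of \eqref{graph}.
Given $\ep>0$, there is a $C$ such that, for all $|y_1|\le r$ and all $z_1$, the function
\[
h(y_1,z_1)-\ep-C(y-y_1)^2-3C\sigma^{-1}(z-z_1)
\]
lies below $h$ on the parabolic boundary of $(-2r,2r)\times(z_1,2\delta)$. It satisfies the strict subsolution inequality for \eqref{graph} at whatever point of $B$ the coefficients are evaluated,
so it lies below $h$ inside as well. Together with the monotonicity in $z$, this shows that $h$ is continuous for $|y|\le r$, $|z|<2\delta$.

\emph{Step 2: a classical solution below $h$.}
Write \eqref{graph} in the form $k_z=\alpha k_{yy}+\beta$. In $\alpha$ and $\beta$, replace $q$ by $\max\{q,\sigma\}$ and $k_y$ by its projection on $[-\Lambda,\Lambda]$.
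The function $h$ is still a supersolution, and $\beta>0$. By (P1), the modified equation has a classical solution $k$ in $Q$ with $k=h$ on the parabolic boundary.

By (P2) and the strict monotonicity of $h$, we have $k\le h(\cdot,\cdot-\ep)$ for small $\ep>0$. So $k\le h$.
It follows that $k(\cdot,\cdot+\ep)<k$ on the parabolic boundary of $(-r,r)\times(-\delta,\delta-\ep)$, and (P2) gives $k_z\le0$. Hence $k_{yy}<0$.
A concave function which lies below $h(\cdot,z)$ and agrees with it at $y=\pm r$ has slope in $[-\Lambda,\Lambda]$, and its graph lies in $B$.
So $k$ solves the original equation \eqref{graph}.

\emph{Step 3: the level curves of $\psi$ lie below $k$.}
For $|y|\le r$ and $|z|<2\delta$, let $j(y,z)$ be the largest $\xi\in[-b,h(y,z)]$ with $\psi(y,\xi)\ge z$, and let $j(y,z)=-b$ if there is none.
This function is upper semicontinuous. By (a) and the continuity of $h$, we have $\psi\le\ch<z$ at the points slightly above $(y,h(y,z))$, locally uniformly in $(y,z)$.
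Therefore, near any point $(y,j(y,z),z)$ with $j>-b$, the set $\{\psi\ge z\}$ lies in $\{\xi\le j\}$. Now $\psi-z$ is a subsolution of $qv_z=F[v]$, and the constant $-b$
is a subsolution of \eqref{graph}. By (R), $j$ is a subsolution of \eqref{graph}.

On the parabolic boundary of $Q$ we have $j(\cdot,\cdot+\ep)\le h(\cdot,\cdot+\ep)<k$. By (P2), letting $\ep\to0$, we get
\[
j\le k\le h\quad\text{ in }Q.
\]
If $\psi(y_0,h(y_0,z_0))=z_0$ at a point of $Q$, then $j=k=h$ there, and (P2) gives $j=k=h$ for all $z\le z_0$.
This applies to $(0,0)$. Let $z^*$ be the supremum of all such $z_0$. Then (b) and (c) follow.
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}
Let $(x_0,t_0)\in K:=K_w$ with $q(x_0)>0$. Translating in time and subtracting a constant from $U$, we may assume that $t_0=0$ and $U(x_0,0)=0$.

\emph{Step 1: a stationary pair.}
Put
\[
U_1(x,t)=\max_{\tau\le t}U(x,\tau),\qquad U_2(x,t)=M+\min_{\tau\ge t}U(x,\tau).
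\]
These are a supremum and an infimum of time translates of solutions. So they are, respectively, a continuous subsolution and a continuous supersolution of $v_t=F[v]+q$.
Both are nondecreasing in $t$. By \eqref{lag}, $U_1\le U_2$, and
\begin{equation}\label{wait}
U_1(x,\cdot)=U_2(x,\cdot)=U(x,t)\ \text{ on }[t,t+s]\quad\text{ whenever }(x,t)\in K.
\end{equation}
Since $U_1$ is nondecreasing in $t$, the function $\psi=U_1(\cdot,s/4)$ is a subsolution of \eqref{stat}.

Let $\sigma=q(x_0)/2$ and $z_1=\sigma s/4$, and let $B$ be a small disc about $x_0$ on which $q\ge\sigma$ and $|\psi|\le z_1$. For $|z|\le z_1$ put
\[
W(x,z)=U_2\Big(x,\frac s2+\frac z\sigma\Big)-z.
\]
We claim that $W$ is a supersolution of the geometric equation $qW_z=F[W]$ in $B\times(-z_1,z_1)$. If $\varphi$ touches $W$ from below, the corresponding test function
for $U_2$ has time derivative $\tau=\sigma(\varphi_z+1)$. We have $\tau\ge0$ by monotonicity, and so
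\[
q\varphi_z=\frac q\sigma\,\tau-q\ge\tau-q\ge F[\varphi],
\]
with the lower envelope of $F$ if $D_x\varphi=0$. This proves the claim. By Theorem \ref{thm:inv}, $2W^+$ is a supersolution of the same equation. Define
\[
\chi(x)=\min_{|z|\le z_1}\big(z+2W^+(x,z)\big).
\]
At $x=x_0$ the expression being minimized equals $|z|$, by \eqref{wait}. After shrinking $B$, the minimum is thus attained in $(-z_1,z_1)$ for all $x\in B$.
If $\varphi$ touches $\chi$ from below, then $\varphi(x)-z$ touches $2W^+$ from below, and so $-q\ge F[\varphi]$. Hence $\chi$ is a continuous supersolution of \eqref{stat}.
Since $2W^+\ge W$,
\[
\psi\le U_2(\cdot,s/4)\le\chi\ \text{ in }B,\qquad\psi(x_0)=\chi(x_0)=0.
\]

Let $P=\{x\in B:\psi(x)=\chi(x)\}$. If $x\in P$, then $U_1(x,s/4)=U_2(x,s/4)$. By \eqref{lag}, there is then exactly one time $T(x)\le s/4$ with
$U(x,T(x))=\psi(x)$, and it satisfies $(x,T(x))\in K$ and $T(x)\ge-3s/4$. By uniqueness, $T$ is continuous on $P$, and $T(x_0)=0$. We shrink $B$ so that $|T|<s/4$ on $P$.

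Conversely, let $(x,t)\in K$ with $x\in B$ and $|t|\le s/4$. By \eqref{wait}, $W(x,z)=\psi(x)-z$, so $\chi(x)=\psi(x)$ and $t=T(x)$. We have shown that
\begin{equation}\label{Kgraph}
K\cap\big(B\times[-s/4,s/4]\big)=\{(x,T(x))\,:\,x\in P\}.
\end{equation}

\emph{Step 2: $T$ and $q$ are constant along the level curves.}
Let $\bar x\in P$ be regular, and apply Lemma \ref{lem:strong}, measuring the level $z$ from $\chi(\bar x)$. The set $P\cap V$ is the union of the arcs $\xi=h(y,z)$ with $z\le z^*$, and we view
$T$ as a function of $(y,z)$. We claim that
\begin{equation}\label{rigid}
T=T(z),\qquad T'(z)=\frac1{q(y,h(y,z))}\quad\text{ for }|y|<r,\ -\delta<z<z^*.
\end{equation}

Let $\Phi(y,z,t)$ be smooth, and suppose that its restriction to the graph of $T$ has a strict local maximum, equal to $0$, at $X_0=(\hat y,\hat z,\hat t)$, where $\hat z<z^*$.
Let $E$ be the intersection of the set
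\[
\{(y,\xi,z,t)\,:\,U(y,\xi,t)\ge z\}
\]
with a small closed ball about $Y_0=(\hat y,h(\hat y,\hat z),\hat z,\hat t)\in E$. On $E$ we have $t<s/4$, so $z\le U\le\psi\le\chi$. Thus $\xi\le h(y,z)$ on $E$, with equality only if $t=T(y,z)$.

Let $Y_\ep$ maximize $\xi-h+\ep\Phi$ over $E$. At $Y_\ep$ we have $0\le h-\xi\le\ep\Phi$. Therefore $Y_\ep\to Y_0$ as $\ep\to0$, and $h-\xi=o(\ep)$ at $Y_\ep$.
The function $U(x,t)-z$ solves the geometric equation $v_t+qv_z=F[v]$. So (R), with $\phi=h-\ep\Phi$, gives
\[
-\ep\Phi_t+q(y,\xi)(h_z-\ep\Phi_z)\le G\big((y,\xi),\,h_y-\ep\Phi_y,\,h_{yy}-\ep\Phi_{yy}\big)\quad\text{ at }Y_\ep.
\]
We subtract \eqref{graph}, divide by $\ep$ and use the Lipschitz continuity of $q$ and $a$. In the limit,
\begin{equation}\label{bony}
\Phi_t+q\,\Phi_z\ge\frac{\Phi_{yy}}{1+h_y^2}-C|\Phi_y|\quad\text{ at }X_0,
\end{equation}
where $C$ does not depend on $\Phi$. By subtracting a quartic term, we see that the maximum need not be strict. As in the argument of Bony \cite{B}, we may replace $\Phi$ by $e^{\mu\Phi}-1$ and let $\mu\to\infty$. This yields
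$\Phi_y(X_0)=0$.

Taking $\Phi=t-\varphi(y,z)$, we find that $T$ is a viscosity subsolution of $|T_y|\le0$. Hence $T$ is independent of $y$. Now fix any $y$, and take $\Phi=\pm(t-\varphi(z))$ in \eqref{bony}.
We find that $T$ is a viscosity solution of $q(y,h(y,z))\,T'=1$. This proves \eqref{rigid}.

It follows, using continuity at $z=z^*$, that $T$ and $q$ are constant on each of the arcs which make up $P\cap V$, and that $T$ is strictly increasing in $z$. By \eqref{Kgraph} we conclude:
\begin{itemize}
\item[($*$)] Near a regular point $\bar x\in P$, the set $K_w(T(\bar x))$ coincides with the level set $\{\chi=\chi(\bar x)\}$. It is a single $C^2$ arc with curvature at least $a_0$, on which $q$ is constant.
\end{itemize}

\emph{Step 3: the case where $x_0$ is not regular.}
In this case the convex sets $O_z=O_z(x_0)$ shrink to $x_0$ as $z\uparrow0$. Fix $z_2<0$ with $\overline{O_{z_2}}\subset B$, and let $z_2\le z<0$.

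The curve $\pl O_z$ meets $P$. Otherwise $\psi<\theta\chi$ on $\pl O_z$ for some $\theta>1$, while $\psi(x_0)=\theta\chi(x_0)$. This contradicts Theorem \ref{thm:comp}, applied in $O_z\times(0,1)$ to the subsolution
$\psi$ and the supersolution $\theta\chi-(\theta-1)\sigma t$ of $v_t=F[v]+q$.

Every point $\bar x$ of $\pl O_z$ is regular, because $O_*(\bar x)\supset O_z$. By ($*$), the set $P\cap\pl O_z$ is open and closed in $\pl O_z$. So $\pl O_z\subset P$, the function $T$ is constant on $\pl O_z$, and
$\pl O_z$ is a component of the corresponding set $K_w(t)$. It is thus a front enclosing $x_0$.

These fronts cover $O_{z_2}\setminus\{x_0\}$. Indeed, for $x$ in this set let $z=\sup\{z':x\in O_{z'}\}<0$. Then $x\notin O_z$, and $x$ belongs to the convex set $\bigcap_{z'<z}O_{z'}$. The interior of that set is $O_z$,
since $\chi$ has no local minimum. So $x\in\pl O_z$.

This proves (ii) and (iii) in the present case. It also shows that the component of $x_0$ in $K_w(0)$ is $\{x_0\}$, since a larger one would meet some $\pl O_z$, and would then be equal to it.

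\emph{Step 4: conclusion.}
Let $\Gamma$ be a front. By Step 3, each point of $\Gamma\cap\{q>0\}$ is regular for the pair $(\psi,\chi)$ constructed at that point. By ($*$) and connectedness, $q$ is a positive constant on $\Gamma$, and $\Gamma$ is a connected $C^2$ curve,
properly embedded in $\R^2$, with curvature at least $a_0$. The closure of one of its two sides is locally convex, and hence convex. The total curvature of $\Gamma$ is therefore at most $2\pi$, and (i) follows.

It remains to prove (ii) and (iii) when $x_0$ is regular. By Step 2 and \eqref{Kgraph}, the points of $K$ near $(x_0,0)$ with $t\le0$ are the points $((y,h(y,z)),T(z))$ with $z\le0$.
The front through such a point meets $V$ exactly in the concave arc $\xi=h(\cdot,z)$, so it encloses the part of $V$ below this arc. Thus it encloses $x_0$ if $z<0$, and it passes through $x_0$ if $z=0$. \qed

\subsection{Completion of the proof of Theorem \ref{thm:liouville}}
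By Moore's theorem \cite{M}, a family of pairwise disjoint triods (homeomorphic images of the letter Y) in the plane is countable. We may therefore choose $\ell\in(0,\eta)$ such that $\{q=\ell\}$ contains no triod.
The union of two distinct Jordan curves which meet contains a triod. Consequently,
\begin{equation}\label{nocross}
\text{a front on which $q=\ell$ is disjoint from every other front.}
\end{equation}
Let $\D$ be the union of the regions $D(\Gamma)$ over all fronts $\Gamma$ on which $q=\ell$. Put
\[
S=\Big(\bigcup_{w\in\U}K_w(0)\Big)\setminus\D.
\]
This is a compact subset of $\T^2$. As $\U$ is invariant under time translations, the union in parentheses contains all the sets $K_w(t)$.

\begin{lem}\label{lem:S}
The set $S$ is nonempty, and $q\le\ell$ on $S$. If $(x_0,t_0)\in K_w$ and $x_0\in S$, then $x\in S$ for all $(x,t)\in K_w$ close enough to $(x_0,t_0)$ with $t\le t_0$.
\end{lem}

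\begin{proof}
Let $\Gamma_0$ be a front on which $q\ge\ell$. Among the fronts $\Gamma$ with $q\ge\ell$ on $\Gamma$ and $D(\Gamma)\supset D(\Gamma_0)$, there is one that encloses the largest area. To see this, take a maximizing sequence $\Gamma_j\subset K_{w_j}(0)$.
By Proposition \ref{prop:main} (i), Blaschke's selection theorem and the compactness of $\U$, a subsequence converges to a closed convex curve contained in some $K_w(0)\cap\{q\ge\ell\}$.
This curve lies in a front, and hence is a front.

Let $\Gamma\subset K_w(0)$ be this maximal front. Suppose that $q>\ell$ on $\Gamma$. By Proposition \ref{prop:main} (ii), there is a front $\Gamma'\subset K_w(t)$, with $|t|\le s$, on which $q>\ell$ and which encloses a point of $\Gamma$.
The two fronts are disjoint: by Lemma \ref{lem:disjoint} if $t\ne0$, and as distinct components if $t=0$. So $\Gamma'$ encloses $\Gamma$, contrary to maximality. Therefore $q=\ell$ on $\Gamma$, and $D(\Gamma_0)\subset\D$.
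By \eqref{nocross} and maximality, $\Gamma\cap\D=\emptyset$.

Thus $S$ is nonempty if some front has $q\ge\ell$. If none has, then $\D=\emptyset$ and $S$ is again nonempty. By Proposition \ref{prop:main} (ii), any point of $K_w(0)$ with $q>\ell$ is enclosed by a front with $q>\ell$, and so it belongs to $\D$.
Hence $q\le\ell$ on $S$.

We turn to the last assertion. If $q(x_0)<\ell$, a small disc about $x_0$ meets no front on which $q=\ell$. Since $x_0\notin\D$, this disc does not meet $\D$.
Let $q(x_0)=\ell$, and let $(x,t)$ be as in Proposition \ref{prop:main} (iii), so that $x$ lies on a front $\Gamma$ with $x_0\in\overline{D(\Gamma)}$.
If $x\in D(\Gamma')$ for a front $\Gamma'$ on which $q=\ell$, then \eqref{nocross} gives $\overline{D(\Gamma)}\subset D(\Gamma')$. Then $x_0\in\D$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:liouville}]
By compactness, we may choose $w\in\U$ and $x_0\in K_w(0)\cap S$ for which $w(x_0,0)$ is as large as possible. Put $\gamma=(\eta-\ell)/2>0$, so that $g\le-2\gamma$ on $S$.
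By Lemma \ref{lem:S}, there are an open neighborhood $O\subset\T^2$ of the compact set $K_w(0)\cap S$ and an $\ep>0$ such that
\[
g\le-\gamma\ \text{ on }\overline O,\qquad K_w\cap\big(\overline O\times[-\ep,0]\big)\subset S\times\R.
\]
In particular $K_w(0)\cap\pl O=\emptyset$. After decreasing $\ep$, we may assume that $K_w$ does not meet $\pl O\times[-\ep,0]$.

The function $v(x,t)=w(x,t+s)+\eta s+M$ solves \eqref{entire}. It satisfies $v\ge w$, with equality exactly on $K_w$. For $\delta>0$, the function $(1+\delta)w+\delta\gamma t$ is a subsolution of \eqref{entire} in $O\times\R$,
because $F$ is positively homogeneous and $g+\gamma\le0$ in $O$. By Theorem \ref{thm:comp}, there is a point $(x_\delta,t_\delta)$ of the parabolic boundary of $O\times(-\ep,0)$ at which
\[
(w-v)+\delta(w+\gamma t)\ge\delta\,w(x_0,0).
\]
Let $(\hat x,\hat t)$ be a limit point of $(x_\delta,t_\delta)$ as $\delta\to0$. Then $(\hat x,\hat t)\in K_w$ and $w(\hat x,\hat t)+\gamma\hat t\ge w(x_0,0)$. It follows that $\hat t=-\ep$, $\hat x\in S$ and
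\[
w(\hat x,-\ep)\ge w(x_0,0)+\gamma\ep.
\]
Since $w(\cdot,\cdot-\ep)\in\U$, this contradicts the choice of $w$ and $x_0$.
\end{proof}

\section{Remarks on the assumptions}

Condition (A2) was used only in Lemma \ref{lem:lip}. Under (A1) alone, Theorem \ref{thm:liouville} shows that $u-ct$ converges whenever it is bounded and uniformly continuous on $\T^2\times[0,\infty)$.

The curvature term does not force convergence by itself. Let $N=1$, $e_1=(1,0)$ and $0<\ep<1/(2\pi)$. The function $u=\ep\sin2\pi(x_1+t)$ has straight level lines, and it solves
\[
u_t=|Du|\Div\frac{Du}{|Du|}+|Du+e_1|-1.
\]
So the first-order term in (CP) cannot be replaced by an arbitrary convex coercive function of $Du$. Likewise, $x_1+t+\ep\sin2\pi(x_1+t)$ solves (CP) with $a\equiv1$ and $f\equiv0$.
Hence Theorem \ref{thm:main} does not extend to initial data which are periodic perturbations of a nonzero linear function.

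The dimension enters first through Lemma \ref{lem:convex}. In higher dimensions, the superlevel sets of $\chi$ are only mean convex, and they need not be locally subgraphs near a contact point.

\section{The problem in the whole plane}

In this section $a\equiv1$, and $f\ge0$ is Lipschitz and supported in $B_R$, where $R\ge1$. We reduce Theorem \ref{thm:plane} to Theorem \ref{thm:main} by showing that the
upper level sets of $u$ do not feel the far field.

\begin{lem}\label{lem:trunc}
Let $u$ be a solution of \emph{(CP)}, and let $z\in\R$ and $t_0\ge0$.

\emph{(i)} If $u(\cdot,t_0)\ge z$ on $\overline B_R$, then the same holds at all later times, and $\max\{u,z\}$ is a solution for $t>t_0$.

\emph{(ii)} If $\rho\ge R$ and $u(\cdot,t_0)\le z$ outside $B_\rho$, then $u(\cdot,t)\le z$ outside $B_{\rho+1+2(t-t_0)}$ for $t\ge t_0$.
\end{lem}

\begin{proof}
Let $\phi$ be smooth, bounded, nonincreasing and constant on $[0,R]$. Then $\phi(|x|)$ is a stationary subsolution, because $f\ge0$ and $|\phi'|(1-1/|x|)\ge0$. Comparison with such functions gives the first claim of (i).
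The function $\max\{u,z\}$ equals $u$ in $B_R$, and it is a solution outside the support of $f$ by Theorem \ref{thm:inv}.

For (ii), let $A=\max f+\sup|u(\cdot,t_0)-z|$ and $|e|=1$. The function
\[
z+\min\big\{A(\rho+1+2(t-t_0)-x\cdot e)^+,\ A+(t-t_0)\max f\big\}
\]
is a supersolution which lies above $u$ at time $t_0$. The claim follows by comparison.
\end{proof}

The proof of (i) applies equally to a periodic source obtained by repeating $f$ on disjoint translates of $B_R$, and to the corresponding periodic solutions.

\begin{proof}[Proof of Theorem \ref{thm:plane}]
\emph{Step 1.} Suppose that $u_0\ge0$ has compact support. Let $R\ge1$ be any number such that $B_R$ contains the supports of $f$ and $u_0$. Then $u\ge0$, and by Lemma \ref{lem:trunc} (ii), $u$ vanishes for large $|x|$ on bounded time intervals.

We apply Aleksandrov's reflection method. Let $|x'|\le R$ and $|x|\ge3R$. The perpendicular bisector of $[x,x']$ is at distance at least $(|x|-|x'|)/2\ge R$ from the origin. Thus $f$ and $u_0$ vanish in the half-plane which it bounds and which contains $x$.
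Comparing $u$ with its mirror image in that half-plane, we get $u(x,t)\le u(x',t)$. Hence, if we put $z_k=\min_{\overline B_R}u(\cdot,k)$ for $k=0,1,\dots$, then $u(\cdot,k)\le z_k$ outside $B_{3R}$.
By Lemma \ref{lem:trunc}, the sequence $z_k$ is nondecreasing, and $\max\{u,z_k\}$ is a solution for $k<t<k+1$ which equals $z_k$ outside $B_{3R+3}$.

Take $N>6R+6$ and $C=[-N/2,N/2]^2$. Extend the restrictions of $f$ and $u_0$ to $C$ periodically, and let $\tilde u$ be the corresponding periodic solution. We claim that for each $k$,
\[
\tilde u=u\ \text{ on }\overline B_R,\qquad\max\{\tilde u,z_k\}=\max\{u,z_k\}\ \text{ on }C\qquad\text{ for }t\in[k,k+1].
\]
Suppose that these identities hold at $t=k$, as they do for $k=0$. Then $\max\{\tilde u,z_k\}$ and the periodic extension of $\max\{u,z_k\}|_C$ solve the same periodic problem for $k<t<k+1$, with the same data. So they coincide.
Since $u,\tilde u\ge z_k$ on $\overline B_R$, both identities hold on $[k,k+1]$. As $z_{k+1}\ge z_k$, the induction continues.

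By Theorem \ref{thm:main}, there is a $c$ such that $u(\cdot,t)-ct$ converges uniformly on $\overline B_R$. The constant $c=\lim u(0,t)/t\ge0$ is independent of $R$ and, by comparison, of $u_0$.
Since $R$ can be taken arbitrarily large, the convergence is locally uniform in $\R^2$. By stability, the limit solves (EP).

\emph{Step 2.} Suppose that $u_0=z$ outside $B_\rho$, where $\rho\ge R$. Let $\phi$ be smooth and nondecreasing, equal to $\inf u_0$ on $(-\infty,\rho]$ and to $z$ on $[\rho+1,\infty)$.
Comparison with the subsolutions $\phi(x\cdot e+t)$, $|e|=1$, shows that $u(\cdot,\rho+1)\ge z$. By Lemma \ref{lem:trunc} (ii), $u(\cdot,\rho+1)-z$ has compact support, so Step 1 applies.
Every continuous $u_0$ with a limit at infinity is a uniform limit of data of this kind, and the convergence for such $u_0$ follows from Theorem \ref{thm:comp}.

\emph{Step 3.} Let $c>0$ and $u_0\in\BUC(\R^2)$, and put $z=\sup u_0$. By Step 1 and comparison, $u(\cdot,t)\to\infty$ locally uniformly. Choose $t_0$ with $u(\cdot,t_0)\ge z$ on $\overline B_R$.
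By Lemma \ref{lem:trunc}, $\max\{u,z\}-z$ is a solution for $t>t_0$ whose data at $t_0$ are nonnegative and compactly supported. Step 1 applies to it. On each compact set it equals $u-z$ for large $t$, and the proof is complete.
\end{proof}

\end{document}
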